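\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\dU}{\dot{\mathbb{U}}}
\newcommand{\dK}{\dot{\mathbb{K}}}
\newcommand{\FK}{{}_{\FF}\dot{\mathbb{K}}}
\newcommand{\FS}{{}_{\FF}\mathbb{S}}
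\newcommand{\Xit}{\widetilde{\Xi}}
\newcommand{\Ldt}{\widetilde{\Lambda}}
\newcommand{\ld}{\lambda}
\newcommand{\ro}{\operatorname{row}}
\newcommand{\co}{\operatorname{col}}
\newcommand{\LR}[1]{\llbracket #1\rrbracket}
\newcommand{\hf}{\frac12}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bL}{\mathbf{L}}

\title[Stabilization of Schur algebras with unequal parameters]{A short proof of the stabilization theorem for Schur algebras with unequal parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lai and Luo showed that the two-parameter Schur algebras of type B/C stabilize, that the limits are the modified coideal subalgebras of quasi-split type AIII, and that these algebras have canonical bases attached to a weight function.
We give a short proof that treats the two families together.
We first write down the regular representation of the modified coideal subalgebra.
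Stabilization and the bar involution then come from inverting one unitriangular matrix, and integrality comes from a linear recurrence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%=========================================================
\section{Introduction}
%=========================================================
\subsection{Background}

Beilinson, Lusztig and MacPherson \cite{BLM90} observed that the structure constants of the $q$-Schur algebras vary polynomially when a large scalar matrix is added to the matrices indexing the basis. This led them to a construction of the modified quantum $\mathfrak{gl}_n$.
In type B/C the same procedure gives two families of coideal subalgebras in the sense of Letzter and Kolb \cite{Le99,Ko14}, labelled $\jmath$ and $\imath$; see \cite{BKLW18}, and \cite{FL15} for type D.

Lai and Luo \cite{LL21} proved the two-parameter version of this result, which matches the Schur duality of Bao, Wang and Watanabe \cite{BWW18}.
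Their proof starts from length formulas and two-parameter Poincar\'e polynomials, and obtains multiplication formulas for divided powers by counting coset representatives.
It takes the triangularity of monomials from \cite{BKLW18,FL15}, stabilizes by the induction of \cite{BLM90}, and stabilizes a second time in type $\imath$.
At the end it verifies the coideal relations by multiplying in the limit algebra.

\subsection{A different route}

We prove the isomorphism first and deduce stabilization from it. There are three steps.
\begin{enumerate}
\item The standard basis element $[A]$ of the Schur algebra is a pure tensor, with one factor for each column of $A$ of nonnegative index. The coproduct therefore gives the action of a generator on $[A]$.
\item The resulting formula makes sense when $A$ has negative diagonal entries, and it defines a module over the modified coideal subalgebra. A triangularity lemma and a dimension count show that this is the regular module. In particular it is an algebra.
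\item Its structure constants are Laurent polynomials in $v^{-p}$ when the diagonals are shifted by $p$, and for large $p$ they are those of a Schur algebra. Such a function of $p$ satisfies a linear recurrence that can be run backwards. Hence it is integral for all $p$.
\end{enumerate}
The isomorphism and the stabilization need no length formula, no closed form for a Poincar\'e polynomial, no formula for divided powers and no Kazhdan--Lusztig basis.
Apart from elementary facts on Hecke algebras, the paper quotes three results: the commutation of Jimbo's two actions, the PBW theorem in type A, and Lusztig's lemma on bar-invariant bases. Each is stated where it is used.

\subsection{Relation to earlier work}

The theorems are those of \cite{LL21}, and several ingredients of the proof are also known.
Du and Zhou \cite{DZ19} built the regular representation of quantum $\mathfrak{gl}_{m|n}$ from symmetric powers.
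For equal parameters, Q.~Wang \cite{Wa26} used the coproduct on symmetric powers to recover the action formulas in the Howe duality of Luo and Xu \cite{LX21}; see also \cite{LNX19}. Step (1) is a two-parameter, divided-power form of that computation.
Our monomials are of the kind introduced in \cite{BLM90}.
The comparison with half of a quantum group, the truncation onto Schur algebras and the subquotient in \S\ref{sec:subq} go back to \cite{BKLW18}.
The integrality principle in Step (3) belongs to the theory of quantum integer-valued polynomials \cite{HH16}.
The action on tensor space is that of \cite{BWW18}; we verify it in our normalization, and we do not use the double centralizer property.
What is contributed here is the way Steps (2) and (3) combine these ingredients.

For other developments, see the equal-parameter realizations of Du and Wu \cite{DW20,DW21}, which start from the multiplication formulas of \cite{BKLW18}, and the geometric treatment of three specializations of the parameters in \cite{LSY26}.

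\subsection{Organization and main results}

Throughout, $n\ge1$ is fixed and
\[
\bbA=\ZZ[u^{\pm1},v^{\pm1}],\qquad \FF=\QQ(u,v).
\]
A left subscript $\FF$ denotes extension of scalars. The superscript $\jmath$ or $\imath$ is omitted from statements that hold in both types.

In Section~\ref{sec:schur} we describe the direct sum $\Sch$ of the Schur algebras and its standard basis $\{[A]\mid A\in\Xi\}$.
In Section~\ref{sec:qsp} we let the modified coideal subalgebra $\dU$ act on it. A by-product is Theorem A of \cite{LL21}.

\begin{thmA}[Theorem~\ref{thm:mult}]
If $C$ is a Chevalley matrix and $\co(C)=\ro(A)$, then $[C][A]$ is given by the closed formula \eqref{eq:long}.
\end{thmA}

Section~\ref{sec:stab} proves the main theorem, which consists of the stabilization construction and Theorem D of \cite{LL21}. The set $\Xit$ is obtained from $\Xi$ by allowing negative diagonal entries, and $I$ is the identity matrix.

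\begin{thmB}[Theorems~\ref{thm:iso} and~\ref{thm:stab}]
For $A_1,\dots,A_r\in\Xit$ there are $\zeta_Z\in\FF[\pi^{\pm1}]$ $(Z\in\Xit)$, almost all zero, such that
\[
[A_1+pI]\cdots[A_r+pI]=\sum_Z\zeta_Z(v^{-p})\,[Z+pI]\quad\text{in $\Sch$, for all even $p\gg0$.}
\]
The values $\zeta_Z(1)$ lie in $\bbA$, and the rule $[A_1]\cdots[A_r]=\sum_Z\zeta_Z(1)[Z]$ defines an associative $\bbA$-algebra $\dK$ with basis indexed by $\Xit$. The bar involution stabilizes in the same way. There is an algebra isomorphism $\aleph:\dU\to\FK$, given on generators by \eqref{eq:gen}, which intertwines the bar involutions.
\end{thmB}

Section~\ref{sec:bases} deduces Theorems B and C of \cite{LL21} and their counterparts in type $\imath$.

\begin{thmC}[Proposition~\ref{prop:subq}, Theorems~\ref{thm:mono} and~\ref{thm:CB}]
The algebras $\dK$ and $\Sch$ have monomial bases over $\bbA$, and canonical bases at the specialization given by any nonzero weight function. The algebra $\dK^\imath$ is a subquotient of $\dK^\jmath$, compatibly with these bases.
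\end{thmC}

The appendix checks the coideal relations in the quantum group. The type D construction appended to \cite{LL21} is independent of these theorems and is not discussed.

%=========================================================
\section{Schur algebras}\label{sec:schur}
%=========================================================
\subsection{Matrices}

Let $\NN=\{0,1,2,\dots\}$. For $r\in\ZZ$ and $b\in\NN$ put
\[
\LR{r}=\frac{v^r-v^{-r}}{v-v^{-1}},\qquad \LR{b}!=\LR1\cdots\LR b,\qquad
\langle r\rangle=uv^r+u^{-1}v^{-r},\qquad \omega=\frac{u-u^{-1}}{v-v^{-1}}.
\]
These are fixed by the bar involution $u\mapsto u^{-1}$, $v\mapsto v^{-1}$ of $\FF$. Rows and columns are indexed by
\[
X^\jmath=\{-n,-n+1,\dots,n\}\qquad\text{or}\qquad X^\imath=\{-n+\tfrac12,-n+\tfrac32,\dots,n-\tfrac12\}.
\]
Let $\Xit$ be the set of integer matrices $A=(a_{ij})_{i,j\in X}$ such that $a_{ij}=a_{-i,-j}$, the off-diagonal entries are nonnegative, and $a_{00}$ is odd in type $\jmath$.
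Let $\Xi\subset\Xit$ consist of the matrices with nonnegative diagonal. Then $\Xi=\bigsqcup_{d\ge0}\Xi_d$, where the entries of a matrix in $\Xi_d$ add up to $2d+1$ in type $\jmath$ and to $2d$ in type $\imath$.

The diagonal matrices in $\Xit$ and $\Xi_d$ form sets $\Ldt$ and $\Lambda_d$, and we identify them with vectors. Thus the row and column sums $\ro(A)$ and $\co(A)$ lie in $\Ldt$. We write $E^\theta_{ij}=E_{ij}+E_{-i,-j}$, where $E_{ij}$ is a matrix unit.

Inserting a middle row and column whose only nonzero entry is $a_{00}=1$ embeds $\Xit^\imath$ in $\Xit^\jmath$. This recovers the indexing used in \cite{LL21}.

For fixed $\mu\in\Ldt$, the matrices $A\in\Xit$ with $\co(A)=\mu$ correspond bijectively to the families $(a_{ij})_{i<j}$ in $\NN$. For $i<j$ put
\[
\sigma_{ij}(A)=\sum_{x\le i,\ y\ge j}a_{xy}.
\]
Write $C\le A$ if $C$ and $A$ have the same row and column sums and $\sigma_{ij}(C)\le\sigma_{ij}(A)$ for all $i<j$. The $\sigma_{ij}$ determine and bound the entries above the diagonal. So $\le$ is a partial order, and each set $\{C\mid C\le A\}$ is finite.

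\subsection{Tensor space}

Let $W$ be the group of permutations $w$ of $[-d,d]$ with $w(-k)=-w(k)$. Its simple reflections are $s_0=(-1,1)$ and $s_k=(k,k+1)(-k,-k-1)$ for $1\le k<d$.
Put $q_{s_0}=u$ and $q_{s_k}=v$ for $k\geq1$, and define $q_w$ by multiplying along a reduced expression.
The Hecke algebra $\HH$ over $\bbA$ has the usual basis $T_w$, with $(T_s+1)(T_s-q_s^2)=0$. We put $H_w=q_w^{-1}T_w$ and $H_k=H_{s_k}$.

A \emph{word} is an element $f\in X^d$. We extend it by $f(-k)=-f(k)$, and by $f(0)=0$ in type $\jmath$. Then $W$ acts on words on the right, by composition.
We call $s_0$ an \emph{ascent} of $f$ if $f(1)>0$, and $s_k$ ($k\ge1$) an ascent if $f(k)<f(k+1)$.

For $\ld\in\Lambda_d$, let $f_\ld$ be the word whose extension is weakly increasing and takes each value $i$ exactly $\ld_i$ times. Its stabilizer $W_\ld$ is a parabolic subgroup, with longest element $w^\ld_\circ$. With $x_\ld=\sum_{w\in W_\ld}T_w$, the \emph{Schur algebras} are
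\[
\Sch_d=\operatorname{End}_\HH\Big(\bigoplus_{\ld\in\Lambda_d}x_\ld\HH\Big),\qquad \Sch=\bigoplus_{d\ge0}\Sch_d .
\]
Put $M_\ld=q_{w_\circ^\ld}^{-1}x_\ld$, and $M_{f_\ld w}=M_\ld H_w$ when $w$ is shortest in $W_\ld w$. The $M_f$ form a basis of $\bigoplus_\ld x_\ld\HH$, and the standard description of a parabolic module \cite{De87} reads
\begin{equation}\label{eq:hecke}
M_fH_s=\begin{cases}
M_{fs}&\text{if $s$ is an ascent of $f$},\\
q_sM_f&\text{if }fs=f,\\
M_{fs}+(q_s-q_s^{-1})M_f&\text{otherwise.}
\end{cases}
\end{equation}
Let $\VV$ be the $\FF$-space with basis $\xi_i$ ($i\in X$). Over $\FF$ we identify the module with $\VV^{\otimes d}$ by $M_f=\xi_{f(1)}\otimes\dots\otimes\xi_{f(d)}$. Then $H_0$ acts on the first factor, and $H_k$ acts on the factors $k$ and $k+1$.

\subsection{The standard basis}

Fix $\mu\in\Lambda_d$. Call a vector $x=\sum_f c_fM_f$ \emph{symmetric} for $W_\mu$ if $xH_s=q_sx$ for every simple reflection $s\in W_\mu$. By \eqref{eq:hecke} this means that
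\begin{equation}\label{eq:sym}
c_{fs}=q_sc_f\qquad\text{whenever $s\in W_\mu$ is an ascent of $f$.}
\end{equation}
So on each $W_\mu$-orbit a symmetric vector is determined by one coefficient.
By Frobenius reciprocity, evaluation at $M_\mu$ identifies homomorphisms out of $x_\mu\HH$ with symmetric vectors.

The $W_\mu$-orbits $O_A$ of words are indexed by the $A\in\Xi_d$ with $\co(A)=\mu$. Here $a_{ij}$ is the number of positions $k$ of the extended word with $f(k)=i$ and $f_\mu(k)=j$.
For $j\ge0$, the positions $k\ge1$ with $f_\mu(k)=j$ form the \emph{block} $j$.
Each orbit has a unique \emph{top word}, that is, a word with no ascent in $W_\mu$. It is weakly decreasing on each block and nonpositive on block $0$.

Write $O_A=f_\ld gW_\mu$, where $\ld=\ro(A)$, and let $g^+$ be the longest element of $W_\ld gW_\mu$. The element $[A]\in\Sch_d$ vanishes on $x_\nu\HH$ for $\nu\ne\mu$, and
\begin{equation}\label{eq:std}
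[A]M_\mu=q_{g^+}^{-1}\sum_{w\in W_\ld gW_\mu}T_w\ \in x_\ld\HH .
\end{equation}
This is the symmetric vector supported on $O_A$ with coefficient $1$ at the top word $f_\ld g^+$. Hence the $[A]$ form an $\bbA$-basis of $\Sch$, the \emph{standard basis}. The element $[\mu]$ is the projection onto $x_\mu\HH$.

\begin{rmk}
In \cite[\S4.2]{LL21} the map $x_\mu\mapsto\sum T_w$ is rescaled by a monomial whose exponents are explicit sums over the entries of $A$. Those sums count the inversions of $g^+$ that are not inversions of $w^\mu_\circ$, because positions belonging to entries $(i,j)$ and $(x,y)$ with $j<y$ are inverted by $g^+$ exactly when $x\le i$. The monomial is therefore $q_{w_\circ^\mu}/q_{g^+}$, in agreement with \eqref{eq:std}.
\end{rmk}

For $a\in\NN^X$ put
\[
z_a=\sum_f v^{-\#\{1\le k<k'\,\mid\, f(k)<f(k')\}}M_f,
\]
summed over the words with $a_i$ letters equal to $i$, for all $i$. This vector is symmetric for $\langle s_1,s_2,\dots\rangle$ and has coefficient $1$ at the weakly decreasing word.
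In type $\jmath$, if $a_i=a_{-i}$ and $a_0$ is odd, let $y_a$ be the vector \eqref{eq:std} for the matrix whose column $0$ is $a$ and whose other columns vanish. Both vectors are read as $0$ if $a$ has a negative entry.

\begin{lem}\label{lem:tensor}
Let $A\in\Xi$ have columns $A_j$, and let $\mu=\co(A)$. Then
\[
[A]M_\mu=y_{A_0}\otimes\bigotimes_{j>0}z_{A_j},
\]
with $j$ increasing from left to right. In type $\imath$ the factor $y_{A_0}$ is read as $1\in\VV^{\otimes0}$.
\end{lem}
\begin{proof}
Each simple reflection of $W_\mu$ acts within one block. So the right side is symmetric. It is supported on $O_A$ and has coefficient $1$ at the top word.
\end{proof}

\subsection{The bar involution}

The bar involution of $\HH$ is the antilinear ring automorphism with $\overline{H_s}=H_s^{-1}$. It sends $H_w$ to $H_w$ plus shorter terms.
It fixes $M_\ld$, which is the only element $x$ of the parabolic subalgebra of $W_\ld$ that satisfies $xH_s=q_sx$ for the simple reflections $s\in W_\ld$ and has coefficient $1$ at $H_{w_\circ^\ld}$.
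It therefore acts on each $x_\ld\HH$, and on $\Sch$ by $\overline\varphi(x)=\overline{\varphi(\overline x)}$.

Let $\eta_\mu$ be the nonzero idempotent in the line $\FF x_\mu$. It is bar-invariant, it fixes the symmetric vectors, and $H_w\eta_\mu=q_w\eta_\mu$ for $w\in W_\mu$.

By construction $\Sch^\imath$ is a subalgebra of $\Sch^\jmath$, and the inclusion respects standard bases and bar involutions.

%=========================================================
\section{Quantum symmetric pairs}\label{sec:qsp}
%=========================================================
\subsection{The algebra $\dU$}

Let $\II=\{h\mid h\pm\hf\in X\}$. \emph{Whenever $h\in\II$ is given, we write $i=h-\hf$.} Put $\alpha_h=E^\theta_{ii}-E^\theta_{i+1,i+1}$ and $S(x,y)=x^2y-\LR2xyx+yx^2$.

The modified coideal subalgebra $\dU$ is the $\FF$-algebra generated by orthogonal idempotents $1_\ld$ and elements $B_h1_\ld=1_{\ld+\alpha_h}B_h1_\ld$, for $\ld\in\Ldt$ and $h\in\II$, subject to
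\begin{equation}\label{eq:R1}
(B_hB_g-B_gB_h)1_\ld=\delta_{g,-h}\LR{\ld_i-\ld_{i+1}}1_\ld\qquad(|h-g|>1)
\end{equation}
and, for $|h-g|=1$,
\begin{equation}\label{eq:R2}
S(B_h,B_g)1_\ld=\begin{cases}
-\LR2\langle\ld_0-\ld_1\rangle B_h1_\ld&\text{if }h=-g=\hf,\\
-\LR2\langle\ld_0-\ld_1-3\rangle B_h1_\ld&\text{if }h=-g=-\hf,\\
B_g1_\ld&\text{if }h=0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
With $e_h=B_h$ and $f_h=B_{-h}$ for $h>0$, and $t=B_0$, these are the presentations of $\dU^\jmath$ and $\dU^\imath$ in \cite[\S7]{LL21}.
The coefficients are bar-invariant, so $\dU$ has an antilinear bar involution fixing the generators. We write $B_h^{(b)}=B_h^b/\LR b!$.

\subsection{The action on tensor space}

Let $\UU$ be the quantum general linear group of $\VV$, with standard generators $E_h,F_h$ ($h\in\II$) and $D_j^{\pm1}$ ($j\in X$). Put $K_h=D_iD_{i+1}^{-1}$. It acts on $\VV^{\otimes d}$ through
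\begin{gather*}
E_h\xi_j=\delta_{j,i+1}\xi_i,\qquad F_h\xi_j=\delta_{j,i}\xi_{i+1},\qquad D_l\xi_j=v^{\delta_{l,j}}\xi_j,\\
\Delta E_h=E_h\otimes K_h+1\otimes E_h,\qquad \Delta F_h=F_h\otimes1+K_h^{-1}\otimes F_h,\qquad \Delta D_j=D_j\otimes D_j .
\end{gather*}
By Jimbo \cite{Ji86}, this action commutes with $H_1,\dots,H_{d-1}$; the assertion is a check on $\VV^{\otimes2}$. Define elements of $\UU$ by
\begin{equation}\label{eq:B}
B_h=E_h+\varsigma_hF_{-h}K_h+\delta_{h,0}\,\omega K_h,\qquad k_h=K_hK_{-h}^{-1},
\end{equation}
where $\varsigma_{1/2}=u$, $\varsigma_{-1/2}=u^{-1}v$, $\varsigma_0=v^{-1}$, and $\varsigma_h=1$ for $|h|\ge1$. Then
\begin{equation}\label{eq:coprod}
\Delta B_h=B_h\otimes K_h+1\otimes E_h+k_h\otimes\varsigma_hF_{-h}K_h .
\end{equation}
On $x_\ld\HH$ the element $D_jD_{-j}$ acts by $v^{\ld_j-\delta_{j,0}}$. Hence
\begin{equation}\label{eq:k}
k_h\text{ acts on $x_\ld\HH$ by }v^{\ld_i-\ld_{i+1}-\delta_{h,1/2}+\delta_{h,-1/2}}.
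\end{equation}

\begin{prop}[cf.\ \cite{BWW18}]\label{prop:rho}
The operators \eqref{eq:B} define an algebra homomorphism $\rho:\dU\to\FS$, where $\rho(1_\ld)=[\ld]$ if $\ld\in\Xi$ and $\rho(1_\ld)=0$ otherwise.
\end{prop}
\begin{proof}
The operator $B_h$ shifts $\ld$ by $\alpha_h$. The relations \eqref{eq:R1} and \eqref{eq:R2} are the usual relations of the coideal subalgebra of $\UU$; they are checked in Appendix~\ref{app}.

It remains to see that $B_h$ commutes with $H_0$. By \eqref{eq:coprod} and \eqref{eq:k} we may take $d=1$. For $h\neq0$ the nonzero values of $B_h$ on the basis are
\[
B_h\xi_{\pm(i+1)}=\xi_{\pm i}\ \ (|h|\ge1),\qquad B_{\hf}\xi_1=\xi_0,\quad B_\hf\xi_{-1}=u\xi_0,\qquad B_{-\hf}\xi_0=\xi_{-1}+u^{-1}\xi_1 .
\]
The operator $B_0$ is $H_0+v^{-1}\omega$ on $\xi_{\pm1/2}$, and $\omega$ on the other basis vectors. Each of these maps commutes with $H_0$ by \eqref{eq:hecke}.
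\end{proof}

\subsection{Multiplication formulas}

We begin with a single column. Let $\epsilon_j$ denote the unit vectors of $\ZZ^X$.

\begin{lem}\label{lem:column}
We have
\[
E_hz_a=\LR{a_i+1}\,z_{a+\epsilon_i-\epsilon_{i+1}},\qquad F_{-h}z_a=\LR{a_{-i}+1}\,z_{a+\epsilon_{-i}-\epsilon_{-i-1}} .
\]
In type $\jmath$, put $a'=a+\epsilon_i+\epsilon_{-i}-\epsilon_{i+1}-\epsilon_{-i-1}$ and $a_0=2m+1$. Then
\[
B_hy_a=\LR{a_i+1}\,y_{a'}\quad(i\ne0),\qquad B_\hf y_a=\LR{m+1}\langle m\rangle\,y_{a'} .
\]
\end{lem}
\begin{proof}
Each left side is symmetric and is supported on the same orbit as the right side. It suffices to find its coefficient at the top word $f$ of that orbit.

For $E_hz_a$, the word $f$ has $r=a_i+1$ consecutive letters $i$. Changing the $k$-th of them to $i+1$ gives a word with coefficient $v^{1-k}$ in $z_a$, and $K_h$ acts on the later letters by $v^{r-k}$. The sum over $k$ is $\LR r$. For $F_{-h}z_a$ take $r=a_{-i}+1$; the two factors are then $v^{k-r}$ and $v^{k-1}$.

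For $B_hy_a$, the word $f$ has no positive letter, and the part of $y_a$ supported on such words is one of the vectors $z$. If $i<0$, only $E_h$ contributes. If $i>0$, only $F_{-h}K_h$ contributes, and $K_h$ acts as $1$. In both cases the previous paragraph gives $\LR{a_i+1}$.

If $i=0$, then $f$ begins with $m+1$ zeros, and $uF_{-1/2}K_{1/2}$ contributes $uv^m\LR{m+1}$ in the same way. For $E_{1/2}$, change the $k$-th zero to $1$. We reach the top word of $y_a$ by moving this letter to the front, changing its sign, and moving it past $m$ zeros. By \eqref{eq:sym} the changed word has coefficient $u^{-1}v^{1-k-m}$ in $y_a$. As $K_{1/2}$ acts on the later letters by $v^{m+1-k}$, the contribution is $u^{-1}v^{-m}\LR{m+1}$.
\end{proof}

For $h\in\II$ and $l\in X$, the \emph{move} $(i,l)$ replaces $A$ by $A+E^\theta_{il}-E^\theta_{i+1,l}$. It preserves $\co(A)$ and adds $\alpha_h$ to $\ro(A)$. Put
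\[
\beta_l(A)=\sum_{j>l}(a_{ij}-a_{i+1,j}),\qquad
N_{il}(A)=\begin{cases}\LR{m+1}\langle m\rangle&\text{if $i=l=0$, where $a_{00}=2m+1$},\\ \LR{a_{il}+1}&\text{otherwise.}\end{cases}
\]
For $l<0$ put $\gamma_{1/2,l}=uv^{-1}$, $\gamma_{-1/2,l}=u^{-1}v^2$ and $\gamma_{0,l}=v^{-1}$. In all other cases put $\gamma_{h,l}=1$. Note that $\gamma_{h,l}=1$ whenever $l>i$.

\begin{prop}\label{prop:short}
For $A\in\Xi$ and $h\in\II$ we have
\begin{equation}\label{eq:short}
B_h[A]=\sum_{l\in X}\gamma_{h,l}\,v^{\beta_l(A)}N_{il}(A)\,[A+E^\theta_{il}-E^\theta_{i+1,l}]+\delta_{h,0}\,\omega\,v^{\beta_0(A)}[A],
\end{equation}
where matrices outside $\Xi$ are omitted.
\end{prop}
\begin{proof}
Apply \eqref{eq:coprod} repeatedly to the tensor in Lemma~\ref{lem:tensor}. Put $\kappa_j=a_{ij}-a_{i+1,j}$. On $z_{A_j}$, the elements $K_h$ and $k_h$ act by $v^{\kappa_j}$ and $v^{\kappa_j+\kappa_{-j}}$. There are three kinds of terms, and Lemma~\ref{lem:column} evaluates each.

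If $E_h$ acts on $z_{A_j}$ and $K_h$ on the later factors, we get the summand $l=j$.
If $B_h$ acts on $y_{A_0}$ and $K_h$ on the later factors, we get the summand $l=0$ in type $\jmath$ and the last term in type $\imath$.
If $\varsigma_hF_{-h}K_h$ acts on $z_{A_j}$, with $k_h$ on the earlier factors and $K_h$ on the later ones, we get the summand $l=-j$. Here we use that $\varsigma_hk_h$ acts on $y_{A_0}$ by $\gamma_{h,-j}v^{\kappa_0}$, which follows from \eqref{eq:k} (with $\kappa_0=0$ in type $\imath$).
\end{proof}

For a diagonal matrix only the move $(i,i+1)$ is possible, so
\begin{equation}\label{eq:diag}
B_h[\mu]=[\mu+E^\theta_{i,i+1}-E^\theta_{i+1,i+1}]+\delta_{h,0}\,\omega\,v^{-\mu_{i+1}}[\mu].
\end{equation}

\begin{cor}\label{cor:bar}
The homomorphism $\rho$ commutes with the bar involutions.
\end{cor}
\begin{proof}
We must show that $B_hM_\mu$ is bar-invariant. Let $C$ be the first matrix on the right of \eqref{eq:diag}. If $C\notin\Xi$, then $B_hM_\mu=\delta_{h,0}\,\omega M_\mu$. So assume $C\in\Xi$.

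If $h\ne0$, the orbit $O_C$ contains $f_\ld$, where $\ld=\ro(C)$: it arises from $f_\mu$ by changing a letter at one end of a block. Hence $[C]M_\mu$ lies in the bar-stable line $\FF M_\ld\eta_\mu$. By \eqref{eq:std} it equals $H_{g^+}$ plus shorter terms, so it is bar-invariant.

If $h=0$ and $m=\mu_{1/2}$, then $[C]M_\mu=\sum_{k=0}^{m-1}v^{k+1-m}M_\mu H_0H_1\cdots H_k$. Multiplying by $\eta_\mu$ gives
\[
B_0M_\mu=\LR m M_\mu H_0\eta_\mu+\omega v^{-m}M_\mu .
\]
This is bar-invariant because $\overline{H_0}=H_0-(u-u^{-1})$ and $\omega(v^m-v^{-m})=(u-u^{-1})\LR m$.
\end{proof}

We end the section with divided powers, which are not needed for Theorem B. Call $C$ a \emph{Chevalley matrix} if $C-bE^\theta_{i,i+1}$ is diagonal for some $b\in\NN$ and some $h\ne0$. For $t\in\NN^X$ put
\begin{align*}
\nu(t)&=\sum_{l<k}t_lt_k+\delta_{|h|,\hf}\Big(\sum_{l<k<-l}t_lt_k+\sum_{l<0}\binom{t_l}2\Big),\\
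N_t(A)&=\begin{cases}
\prod_{l}\prod_{r=1}^{t_l}\LR{a_{il}+r}&\text{if }i\ne0,\\[3pt]
\prod_{r=1}^{t_0}\LR{m+r}\langle m+r-1\rangle\cdot\prod_{l>0}\prod_{r=1}^{t_l+t_{-l}}\LR{a_{0l}+r}&\text{if }i=0,\ a_{00}=2m+1 .
\end{cases}
\end{align*}

\begin{thm}\label{thm:mult}
Let $A,C\in\Xi$, where $C$ is a Chevalley matrix as above and $\co(C)=\ro(A)$. Then $[C][A]=B_h^{(b)}[A]$, and
\begin{equation}\label{eq:long}
B_h^{(b)}[A]=\sum_t v^{\nu(t)}N_t(A)\prod_l\frac{(\gamma_{h,l}\,v^{\beta_l(A)})^{t_l}}{\LR{t_l}!}\ \Big[A+\sum_lt_l(E^\theta_{il}-E^\theta_{i+1,l})\Big].
\end{equation}
The sum is over the $t\in\NN^X$ with $\sum_lt_l=b$ for which the last matrix lies in $\Xi$.
\end{thm}
\begin{proof}
Expand $B_h^b[A]$ by \eqref{eq:short}, and collect the sequences that use each move $(i,l)$ exactly $t_l$ times. As $h\ne0$, the rows $\pm i$ only increase and the rows $\pm(i+1)$ only decrease. So a sequence is allowed if and only if its final matrix is, and its factors $N_{il}$ multiply to $N_t(A)$.

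A move $(i,k)$ raises $\beta_l$ by $2$ if $k>l$. Independently, it raises $\beta_l$ by $1$ if $|h|=\hf$ and $k+l<0$. The second effect is symmetric in $k$ and $l$, and gives the second term of $\nu(t)$ for every ordering. The first effect, summed over orderings, gives the Gaussian multinomial coefficient $v^{\sum_{l<k}t_lt_k}\LR b!/\prod_l\LR{t_l}!$. This proves \eqref{eq:long}.

For the diagonal matrix $\mu=\co(C)$ only $t=b\epsilon_{i+1}$ occurs, and \eqref{eq:long} becomes $B_h^{(b)}[\mu]=[C]$.
\end{proof}

%=========================================================
\section{The stabilization algebra}\label{sec:stab}
%=========================================================
\subsection{Negative diagonal entries}

Let $\dK$ be the free $\bbA$-module with basis $[A]$, $A\in\Xit$. It has no multiplication yet.
Define operators $B_h$ on $\FK$ by \eqref{eq:short}, now omitting only the matrices outside $\Xit$. Let $1_\ld$ act as the projection onto the span of the $[A]$ with $\ro(A)=\ld$.
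The \emph{truncation} $\tau:\FK\to\FS$ sends $[A]$ to $[A]$ if $A\in\Xi$, and to $0$ otherwise.

\begin{lem}\label{lem:trunc}
For each $j\in X$, the span of the $[A]$ with $a_{jj}<0$ is stable under every $B_h$. Hence $\tau B_h=B_h\tau$.
\end{lem}
\begin{proof}
Only a move $(i,i)$ raises a diagonal entry. It makes a negative entry nonnegative only if $a_{ii}=-1$, and then $N_{ii}(A)=0$.
\end{proof}

Let $J=I$. In type $\jmath$ we also allow $J=I-E_{00}$, which is used only in \S\ref{sec:subq}. A family $(x_p)_{p\in2\ZZ}$ in $\FK$ is \emph{$J$-polynomial} if it is given by a finite sum
\[
x_p=\sum_Z\zeta_Z(v^{-p})\,[Z+pJ],\qquad\zeta_Z\in\FF[\pi^{\pm1}].
\]

\begin{lem}\label{lem:poly}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The operators $B_h$ preserve $J$-polynomial families.
\item Let $(x_p)$ be $I$-polynomial. If $\tau(x_p)=0$ for $p\gg0$, then $x_p=0$ for all $p$. If $\tau(x_p)\in\Sch$ for $p\gg0$, then $x_p\in\dK$ for all $p$.
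\end{enumerate}
\end{lem}
\begin{proof}
(a) The set of allowed moves does not depend on the diagonal, and the coefficients in \eqref{eq:short} are Laurent polynomials in the $v^{a_{jj}}$. For $N_{00}$ this follows from
\[
(v-v^{-1})N_{00}(A)=uv^{a_{00}}-u^{-1}v^{-a_{00}}+u^{-1}v-uv^{-1}.
\]

(b) For $p\gg0$ the truncation discards no term. So each coefficient $c(p)=\zeta_Z(v^{-p})$ is zero, respectively lies in $\bbA$, for $p\gg0$. Let $\mathsf T$ be the shift $(\mathsf Tc)(p)=c(p+2)$. Then $c$ is killed by $\prod_k(1-v^{2k}\mathsf T)$, where $k$ runs over the exponents of $\pi$ in $\zeta_Z$. Thus $c(p)$ is a $\ZZ[v^{\pm1}]$-combination of $c(p+2),c(p+4),\dots$, and descending induction on $p$ applies.
\end{proof}

\subsection{Triangularity}

For $A\in\Xit$ and $i<j$ put $b_{ij}=\sum_{x\le i}a_{xj}$. Let $w_A$ be the product of the factors
\[
B_{i+\hf}^{(b_{ij})}\qquad(i<j),
\]
applied in order of increasing $j$ and, for fixed $j$, of decreasing $i$. The factors with a given $j$ form \emph{round $j$}. The product $w_A$ does not depend on the diagonal of $A$. Its degree in the $B_h$ is $\|A\|=\sum_{i<j}(j-i)a_{ij}$.

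\begin{lem}\label{lem:tri}
If $A\in\Xit$ and $\mu=\co(A)$, then $w_A[\mu]\in[A]+\sum_{C<A}\FF[C]$.
\end{lem}
\begin{proof}
Expand $w_A[\mu]$ as a sum over sequences of moves, and watch the entries above the diagonal. A move $(i,l)$ with $l>i$ carries one unit up, from $(i+1,l)$ to $(i,l)$. It adds $1$ to $\sigma_{ij}$ for $i<j\le l$ and fixes the other $\sigma$'s. A move with $l\le i$ carries one unit down, from $(-i-1,-l)$ to $(-i,-l)$, and raises no $\sigma$. The last term of \eqref{eq:short} changes nothing.

Column $l$ stays zero above the diagonal until the move $(l-1,l)$ is made, and this move is not available before round $l$. Hence every move $(i,l)$ in round $j$ has $l\le j$. So $\sigma_{ij}$ can be raised only by the factors indexed by $(i,y)$ with $y\ge j$. The final matrix $C$ therefore satisfies
\[
\sigma_{ij}(C)\le\sum_{y\ge j}b_{iy}=\sigma_{ij}(A).
\]

Equality for all $i<j$ forces each move of the factor $(i,j)$ to be the move $(i,j)$. This one sequence is allowed, since $b_{ij}\le b_{i+1,j}$ for $i+1<j$, and it ends at $A$. Along it $\gamma_{h,j}=1$, and $\beta_j=0$ because the later columns are still zero above the diagonal. The factor $(i,j)$ raises the entry $(i,j)$ from $0$ to $b_{ij}$, so it contributes $\LR1\cdots\LR{b_{ij}}/\LR{b_{ij}}!=1$. Finally, all the final matrices have the same row and column sums.
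\end{proof}

\subsection{The isomorphism $\dU\simeq\FK$}

\begin{thm}\label{thm:iso}
The operators $B_h$ and $1_\ld$ make $\FK$ a $\dU$-module. The map
\[
\aleph:\dU\to\FK,\qquad x\mapsto x[\mu]\quad(x\in\dU1_\mu),
\]
is an isomorphism of $\dU$-modules.
\end{thm}
\begin{proof}
Write one of the relations \eqref{eq:R1}, \eqref{eq:R2} as $R1_\ld=0$, where $R$ is a polynomial in the $B_h$. Its coefficients depend only on differences of entries of $\ld$. So $R1_{\ld+pI}=0$ in $\dU$ for every even $p$. If $\ro(A)=\ld$, the family $R[A+pI]$ is $I$-polynomial, and $\tau$ kills it by Lemma~\ref{lem:trunc} and Proposition~\ref{prop:rho}. Lemma~\ref{lem:poly}(b) gives $R[A]=0$. Thus $\FK$ is a $\dU$-module.

Fix $\mu$, and let $U_r\subset\dU1_\mu$ be spanned by the products $B_{h_1}\cdots B_{h_k}1_\mu$ with $k\le r$. The right sides of \eqref{eq:R1} and \eqref{eq:R2} have smaller degree than the left sides. So $\bigoplus_rU_r/U_{r-1}$ is a cyclic graded module over the algebra $\UU^+$ defined by setting the left sides equal to zero. The PBW theorem \cite[Theorems 4.21 and 8.24]{Ja96} says that the dimension of $\UU^+$ in degree $r$ is the number of families $(a_{ij})_{i<j}$ in $\NN$ with $\sum(j-i)a_{ij}=r$. Hence
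\[
\dim U_r\le\#\{A\in\Xit\mid\co(A)=\mu,\ \|A\|\le r\}.
\]
For these $A$, the elements $w_A1_\mu$ lie in $U_r$, and their images under $\aleph$ are independent by Lemma~\ref{lem:tri}. So they form a basis of $U_r$. Letting $r$ and $\mu$ vary, we see that $\aleph$ takes a basis of $\dU$ to the elements $w_A[\co(A)]$, $A\in\Xit$. These form a basis of $\FK$, again by Lemma~\ref{lem:tri}.
\end{proof}

We transport the product and the bar involution of $\dU$ to $\FK$ along $\aleph$. Then $\aleph(x)y=xy$ for $x\in\dU$ and $y\in\FK$. As in \eqref{eq:diag},
\begin{equation}\label{eq:gen}
\aleph(1_\mu)=[\mu],\qquad
\aleph(B_h1_\mu)=[\mu+E^\theta_{i,i+1}-E^\theta_{i+1,i+1}]+\delta_{h,0}\,\omega\,v^{-\mu_{i+1}}[\mu].
\end{equation}
These are the assignments of \cite[\S7]{LL21}. It remains to show that this algebra is the limit of the Schur algebras.

\subsection{Stabilization}

\begin{thm}\label{thm:stab}
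Let $A,A_1,\dots,A_r\in\Xit$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The truncation $\tau$ is an algebra homomorphism and commutes with the bar involutions.
\item The families $[A_1+pJ]\cdots[A_r+pJ]$ and $\overline{[A+pJ]}$ are $J$-polynomial.
\item The lattice $\dK$ is an $\bbA$-subalgebra of $\FK$, and $\overline{[A]}\in[A]+\sum_{C<A}\bbA[C]$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Lemma~\ref{lem:trunc} gives $\tau\aleph=\rho$. Now use Proposition~\ref{prop:rho} and Corollary~\ref{cor:bar}.

(b) Let $\mu=\co(A)$. By Lemmas~\ref{lem:poly}(a) and~\ref{lem:tri}, the elements $w_C[\mu+pJ]$ with $C\le A$ are expressed in the $[C+pJ]$ by a finite unitriangular matrix over $\FF[\pi^{\pm1}]$, evaluated at $\pi=v^{-p}$. Inverting this matrix gives
\begin{equation}\label{eq:invert}
[A+pJ]=\sum_{C\le A}g_C(v^{-p})\,w_C[\mu+pJ],\qquad g_C\in\FF[\pi^{\pm1}],\quad g_A=1 .
\end{equation}
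So on vectors with row sums $\mu+pJ$, left multiplication by $[A+pJ]$ is the operator $\sum_Cg_C(v^{-p})w_C$. On vectors with other row sums it is zero. It therefore preserves $J$-polynomial families, which settles products. Each $w_C[\mu+pJ]$ is bar-invariant, so
\[
\overline{[A+pJ]}=\sum_{C\le A}\overline{g_C(v^{-p})}\,w_C[\mu+pJ].
\]
This family is $J$-polynomial, and at $p=0$ it lies in $[A]+\sum_{C<A}\FF[C]$.

(c) Take $J=I$. By (a), $\tau$ maps both families in (b) into $\Sch$. By Lemma~\ref{lem:poly}(b) their values at $p=0$ lie in $\dK$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By (b) we have $[A_1+pI]\cdots[A_r+pI]=\sum_Z\zeta_Z(v^{-p})[Z+pI]$ in $\FK$ for every even $p$. For $p\gg0$, (a) turns this into the same identity in $\Sch$, and these identities determine the $\zeta_Z$. At $p=0$ it says that $[A_1]\cdots[A_r]=\sum_Z\zeta_Z(1)[Z]$, and $\zeta_Z(1)\in\bbA$ by (c). The same reasoning applies to $\overline{[A+pI]}$. So the transported product and involution are exactly those defined by stabilization.
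\end{proof}

\begin{rmk}
The identity matrix of type $\imath$ becomes $I-E_{00}$ in the indexing of type $\jmath$. So in both types $\dK$ is the algebra of \cite[\S5.1, \S6.3]{LL21}. There, integrality is obtained by following the $\zeta_Z$ inside two explicitly generated subrings of $\FF[\pi^{\pm1}]$. Lemma~\ref{lem:poly}(b) takes the place of these rings.
\end{rmk}

%=========================================================
\section{Monomial and canonical bases}\label{sec:bases}
%=========================================================
\subsection{Comparing the two types}\label{sec:subq}

Let $\dK^{\jmath,1}$ be the bar-stable subalgebra of $\dK^\jmath$ spanned by the $[A]$ with $\ro(A)_0=\co(A)_0=1$. For such a matrix, either $a_{00}<0$ or $A\in\Xit^\imath$. Define a linear surjection $\psi:\dK^{\jmath,1}\to\dK^\imath$ by $\psi[A]=0$ in the first case and $\psi[A]=[A]$ in the second.

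\begin{prop}\label{prop:subq}
The map $\psi$ is an algebra homomorphism and commutes with the bar involutions.
\end{prop}
\begin{proof}
Take $J=I-E_{00}$. The map $\psi$ sends $J$-polynomial families to $I$-polynomial families, and $\tau\psi=\tau$ under the inclusion $\Sch^\imath\subset\Sch^\jmath$. Let $x_p=[A+pJ]$ and $x'_p=[A'+pJ]$ lie in $\dK^{\jmath,1}$. By Theorem~\ref{thm:stab}, the families
\[
\psi(x_px'_p)-\psi(x_p)\psi(x'_p)\qquad\text{and}\qquad\psi(\overline{x_p})-\overline{\psi(x_p)}
\]
are $I$-polynomial and are killed by $\tau$. They vanish by Lemma~\ref{lem:poly}(b).
\end{proof}

\subsection{Monomial bases}

In type $\jmath$ put $m^\jmath_A=w_A[\co(A)]$. The proof of \eqref{eq:long} used only \eqref{eq:short}, so it applies to $\Xit$ and shows that each $B_h^{(b)}[\ld]$ is the basis element of a Chevalley matrix. Thus
\begin{equation}\label{eq:mA}
m^\jmath_A=[A^{(1)}]\cdots[A^{(x)}],\qquad m^\jmath_{A+pI}=[A^{(1)}+pI]\cdots[A^{(x)}+pI]\quad(p\in2\ZZ)
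\end{equation}
for Chevalley matrices $A^{(1)},\dots,A^{(x)}$. For $A\in\Xit^\imath$ put $m^\imath_A=\psi(m^\jmath_A)$.

\begin{thm}\label{thm:mono}
Each $m_A$ is bar-invariant and lies in $[A]+\sum_{C<A}\bbA[C]$. Hence $\{m_A\mid A\in\Xit\}$ is an $\bbA$-basis of $\dK$, and $\{\tau(m_A)\mid A\in\Xi_d\}$ is an $\bbA$-basis of $\Sch_d$. Moreover $\psi(m_A^\jmath)=0$ whenever $\psi[A]=0$.
\end{thm}
\begin{proof}
In type $\jmath$ the first statement follows from Lemma~\ref{lem:tri}, \eqref{eq:mA} and Theorem~\ref{thm:stab}(c). The order on $\Xit^\jmath$ restricts to the order on $\Xit^\imath$, so $\psi$ carries the statement to type $\imath$. Unitriangularity gives the bases.

Suppose that $a_{00}<0$. In the expansion of $w_A[\co(A)]$, the rounds $j<0$ do not change row $0$. So the first factor of round $0$ can only make the move $(-1,0)$, and it lowers the central entry to $a_{00}$. By Lemma~\ref{lem:trunc} this entry stays negative, which gives the last statement.
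\end{proof}

If $A\in\Xi^\jmath$, then $\tau(m_A)\ne0$, so every factor in \eqref{eq:mA} is indexed by $\Xi^\jmath$. Thus $\tau(m_A)$ is the same product of Chevalley elements, taken in the Schur algebra.

\subsection{Canonical bases}

A nonzero weight function $\bL$ is given by $\bL(s_0),\bL(s_1)\in\NN$, not both zero. Let $\mathbf c$ be their greatest common divisor, and put $\bq=\bv^{\mathbf c}$ for an indeterminate $\bv$. A superscript $\bL$ denotes base change along
\[
\bbA\to\ZZ[\bq^{\pm1}],\qquad u\mapsto\bv^{\bL(s_0)},\quad v\mapsto\bv^{\bL(s_1)} .
\]
This map respects the bar involutions, where $\overline\bq=\bq^{-1}$.

\begin{thm}\label{thm:CB}
Each of the algebras $\dK^\bL$ and $\Sch_d^\bL$ has a unique basis of elements $\{A\}^\bL$, indexed by $\Xit$ and $\Xi_d$ respectively, such that
\[
\overline{\{A\}^\bL}=\{A\}^\bL\in[A]+\sum_{C<A}\bq^{-1}\ZZ[\bq^{-1}]\,[C].
\]
Each of the maps $\tau$ and $\psi$ sends $\{A\}^\bL$ to $0$ if it kills $[A]$, and to $\{A\}^\bL$ otherwise.
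\end{thm}
\begin{proof}
We use Lusztig's lemma \cite[24.2.1]{Lu93}. It concerns a free $\ZZ[\bq^{\pm1}]$-module with a basis indexed by a poset in which each element has finitely many predecessors. It says that if an antilinear involution is unitriangular in this basis, then elements as displayed exist and are unique. Theorem~\ref{thm:stab}(c) gives the hypothesis for $\dK^\bL$, and applying $\tau$ gives it for $\Sch_d^\bL$.

A bar-invariant element with all coefficients in $\bq^{-1}\ZZ[\bq^{-1}]$ is zero, as one sees from a maximal term. Since $\tau$ and $\psi$ commute with the bar involutions, the last statement follows.
\end{proof}

%=========================================================
\appendix
\numberwithin{equation}{section}
\section{The coideal relations}\label{app}
%=========================================================

The relations among the elements \eqref{eq:B} are known \cite{Le99,Ko14,BWW18}. Since conventions vary, we check them here.

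Write $[x,y]_a=xy-ayx$, so that $S(x,y)=[x,[x,y]_{v^{-1}}]_v=[x,[x,y]_v]_{v^{-1}}$. Let $c_{hg}$ be the Cartan integers, and put
\[
Y_h=\varsigma_hF_{-h}K_h,\qquad P_h=K_hK_{-h},\qquad Z_h=\varsigma_h\frac{P_h-k_h}{v-v^{-1}}.
\]
The commutation relation between $E_g$ and $F_{-h}$ reads
\begin{equation}\label{eq:EY}
[E_g,Y_h]_{v^{-c_{hg}}}=\delta_{g,-h}Z_h .
\end{equation}
The $Y_h$ satisfy the same Serre relations as the $E_h$. Indeed $c_{h,-g}=c_{g,-h}$, so moving the $K$'s to the right in a product of $Y$'s gives a power of $v$ that does not depend on the order of the factors.
Below, $E=E_h$ and $Y=Y_h$.

\medskip\noindent\emph{Case $|h-g|>1$.}
By \eqref{eq:EY},
\[
B_hB_g-B_gB_h=\delta_{g,-h}(Z_{-h}-Z_h)=\delta_{g,-h}\frac{k_h-k_h^{-1}}{v-v^{-1}} .
\]
With \eqref{eq:k} this is \eqref{eq:R1}.

\medskip\noindent\emph{Case $|h-g|=1$ and $h\ne0$.}
Here $YE=v^2EY$. Expanding with \eqref{eq:EY} and the Serre relations gives
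\begin{align*}
S(B_h,E_g)&=-\delta_{g,-h}\big(\LR2\,[E,Z_h]_{v^{-1}}+v^{-1}[Y,Z_h]_v\big),\\
S(B_h,Y_g)&=\delta_{g,-h}\big([E,Z_{-h}]_{v^{-1}}+v^{-1}\LR2\,[Y,Z_{-h}]_v\big).
\end{align*}
If $g=0$, we also have $S(B_h,K_0)=(1-v^2)[B_h,YK_0]_{v^{-1}}=0$. So $S(B_h,B_g)=0$ unless $g=-h$. If $g=-h$, then $[E,P_h]_{v^{-1}}=[Y,P_h]_v=0$, $k_hE=v^3Ek_h$ and $k_hY=v^3Yk_h$. The two lines then add up to
\[
S(B_h,B_{-h})=-\LR2\,B_h\big(v\varsigma_hk_h+v^{-2}\varsigma_{-h}k_h^{-1}\big).
\]
With \eqref{eq:k} this gives the first two lines of \eqref{eq:R2}.

\medskip\noindent\emph{Case $h=0$ and $g=\pm1$.}
Here $Z_0=(K_0^2-1)/(v^2-1)$. We have $[B_0,E_g]_{v^{-1}}=[E,E_g]_{v^{-1}}$ and $[B_0,Y_g]_v=[Y,Y_g]_v$. In the outer brackets the term $\omega K_0$ again contributes nothing, and the Serre relations remove one more term. What remains is
\begin{align*}
S(B_0,E_g)&=[Y,[E,E_g]_{v^{-1}}]_v=[E_g,Z_0]_{v^2}=E_g,\\
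S(B_0,Y_g)&=[E,[Y,Y_g]_v]_{v^{-1}}=[Z_0,Y_g]_{v^2}=Y_g .
\end{align*}
Hence $S(B_0,B_g)=B_g$, which completes \eqref{eq:R2}.

\end{document}
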